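\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bU}{\mathbb U}
\newcommand{\bF}{\mathbb F}
\newcommand{\bI}{\mathbb I}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\e}{{\sf e}}
\newcommand{\f}{{\sf f}}
\newcommand{\D}{{\sf D}}
\newcommand{\op}{\mathrm{op}}
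\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}

\begin{document}

\title[Quantum groups coacting on regular algebras]{On the presentation and global dimension of quantum groups coacting on regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chirvasitu, Walton, and Wang gave finite presentations of the universal quantum groups $\cO_A$ and $\cO_{A,A'}$ that coact on one, or on a pair, of $N$-Koszul Artin-Schelter regular algebras. We remove the $N$-Koszul hypothesis. When $A$ is Koszul of dimension $d$, we prove that $\cO_A$ is homologically smooth of global dimension exactly $d$, that its cohomology is the degree zero Hochschild cohomology of $A$, and that it is not Artin-Schelter Gorenstein for $d\ge2$. Koszulity cannot be weakened to $N$-Koszulity here. For each $N\geq 3$ and each finitely presented group $G$, the group algebra of $G\times\bZ$ is $\cO_A$ for an $N$-Koszul regular algebra $A$ of dimension three. It is also $\cO_{A,A'}$ for a pair of Koszul regular algebras of dimension three.
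\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All algebras are over a field $\kk$, and $\otimes$ means $\otimes_\kk$. This paper is about how much of the homological behavior of a regular algebra passes to the Hopf algebra that coacts on it universally. A connected graded algebra $A$ is \emph{Artin-Schelter (AS) regular of dimension $d$} if it has global dimension $d$ and, on both sides, $\Ext^i_A(\kk,A)$ is $\kk$ for $i=d$ and zero otherwise. No growth condition is imposed. We write $\cB_A$ and $\cO_A$ for Manin's universal bialgebra and Hopf algebra coacting on $A$ \cite{Manin}. The expectation that such quantum groups resemble $A$ goes back to Manin and is recorded as ($\star$) in \cite{WW}.

\medbreak
Chirvasitu, Walton, and Wang \cite[Theorems 1.1 and 1.2]{CWW} treated the $N$-Koszul case, in which $A=A(\e,N)$ comes from a twisted superpotential $\e$. They identified $\cO_A$ with a Hopf algebra $\cH(\e)$ that has $2n^2+2$ generators and finitely many relations, where $n=\dim A_1$. They also presented the quantum group $\cO_{A,A'}=\cH(\e,\f)$ of a pair of such algebras, and proposed it as a candidate for reflecting the behavior of $A$ and $A'$.

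For Koszul $A$, Raedschelders and Van den Bergh \cite{RV} showed that $\cO_A$ contains $\cB_A$ and is generated by it and the inverse of the quantum determinant. They proved that $\cO_A$ is a quasi-hereditary coalgebra whose monoidal category of comodules depends only on $d$; see \cite{HNUVVW} for consequences and \cite{BR} for explicit presentations. For the \emph{algebra} structure, the homological results known to us concern proper quotients of $\cO_A$, either for $d=2$ \cite{Bichon,WW,YW} or for skew polynomial rings \cite{AST}.

\medbreak
Our first result needs no form of Koszulity. The matrix $\bU$ describes the coaction on the space of generators of $A$, and $\D$ is the homological codeterminant; see Section~\ref{sec:prelim}.

\begin{theorem}[Theorems \ref{thm:OA} and \ref{thm:pair}]\label{thm:1}
Let $A$ be any AS-regular algebra, minimally generated by $n$ homogeneous elements.
\begin{enumerate}
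\item[(a)] $\cO_A$ is obtained from $\cB_A$ by inverting $\bU$ and $\D$. It is finitely presented and has bijective antipode. If $A$ is generated in degree one, then $n^2+1$ generators suffice.
\item[(b)] Let $A$ and $A'$ be AS-regular, of any dimensions, and generated in degree one by dual spaces. Then $\cO_{A,A'}$ is obtained from the universal bialgebra of the pair by inverting two grouplike elements. It has $n^2+2$ generators, finitely many relations, and bijective antipode.
\end{enumerate}
\end{theorem}

Next, we determine the homological behavior of $\cO_A$ in the Koszul case.

\begin{theorem}[Theorems \ref{thm:smooth} and \ref{thm:dual}]\label{thm:2}
Let $A$ be Koszul AS-regular of dimension $d\ge1$.
\begin{enumerate}
\item[(a)] $\cO_A$ is homologically smooth of global dimension $d$. It has a free bimodule resolution whose $i$-th term has rank $\dim A_i\cdot\dim A^!_i$.
\item[(b)] $\Ext^i_{\cO_A}(\kk,\kk)\cong\HH^i(A,A)_0$, the internal degree zero part of Hochschild cohomology.
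\item[(c)] $\Ext^i_{\cO_A}(\kk,\cO_A)=0$ for $i\ne d$. If $d\ge2$, then $\Ext^d_{\cO_A}(\kk,\cO_A)$ is infinite-dimensional, so $\cO_A$ is neither AS-Gorenstein nor twisted Calabi-Yau.
\end{enumerate}
\end{theorem}

One would like part (a) to hold for all $N$-Koszul algebras, and for pairs. It fails in both settings.

\begin{theorem}[Propositions \ref{prop:N} and \ref{prop:2}]\label{thm:3}
Let $\kk$ be infinite and let $G$ be a finitely presented group.
\begin{enumerate}
\item[(a)] For each $N\ge3$ there is an $N$-Koszul AS-regular algebra $A(\e,N)$ of dimension $3$ with $\cH(\e)\cong\kk[G\times\bZ]$ as Hopf algebras.
\item[(b)] If $\operatorname{char}\kk\ne3$, there are Koszul AS-regular algebras $A(\e,2)$ and $A(\f,2)$ of dimension $3$ with $\cH(\e,\f)\cong\kk[G\times\bZ]$ as Hopf algebras.
\end{enumerate}
\end{theorem}

Taking $G=\bZ^j$, or Thompson's group $F$, we see that the global dimension of these quantum groups can be any positive integer, or infinity. Taking Stallings' group \cite{Stallings}, we see that the finite presentability in Theorem~\ref{thm:1} cannot be improved to type $\mathrm{FP}_3$. Example~\ref{ex:noeth} gives a Noetherian $A$, not generated in degree one, for which $\cO_A$ has infinite global dimension. We do not know whether this can happen for a Noetherian $A$ generated in degree one.

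\medbreak
Two of our tools come from earlier work. The use of a Frobenius pairing to invert a quantum matrix is due to Manin \cite{Manin}, and it also underlies \cite{CWW,Farinati,RV}. The description of $\cB_A$ through distributive lattices follows \cite{PP,KV,RV}. The main new step is in Section~\ref{sec:koszul}, where $\cO_A$ is built from $\cB_A$ by repeatedly taking injective hulls over the Koszul dual of $A$.

\section{Standing hypotheses, notation, and preliminary results}\label{sec:prelim}

\begin{hypothesis}
The algebra $A$ is locally finite and AS-regular of dimension $d\ge1$. Coactions preserve the grading, and are on the left unless stated otherwise.
\end{hypothesis}

\begin{notation}\
\begin{itemize}
\item For a comodule $X$ with finite basis $(x_i)$, the matrix $\bU_X$ is defined by $\rho(x_i)=\sum_j(\bU_X)_{ij}\otimes x_j$.
\item $W_i=\Tor^A_i(\kk,\kk)$ is the homology of the bar complex $A_+^{\otimes\bullet}$, and $n=\dim W_1$.
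\item Superscripts $T$ and $-T$ denote the transpose and the inverse transpose.
\end{itemize}
\end{notation}

The Yoneda algebra of an AS-regular algebra is Frobenius \cite[Corollary D]{LPWZ}. We use this in its dual form.

\begin{proposition}[$\e$, $\bF_i$]\label{prop:frob}
Each $W_i$ is finite-dimensional, and $W_d=\kk\e$ is one-dimensional. For $0\le i\le d$, deconcatenation $W_d\to W_i\otimes W_{d-i}$ sends $\e$ to a tensor whose coefficient matrix $\bF_i$ is square and invertible.\qed
\end{proposition}

In particular $A$ is finitely presented. In the $N$-Koszul case, $\e$ is the superpotential of $A$.

\begin{definition}[$\cB_A$, $\cO_A$]
The algebra $\cB_A$ is universal among algebras $C$ with an algebra map $\rho\colon A\to C\otimes A$ such that $\rho(A_j)\subseteq C\otimes A_j$ for all $j$. It is a bialgebra that coacts on $A$. The Hopf algebra $\cO_A$ is universal among Hopf algebras that coact on $A$.
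\end{definition}

The algebra $\cB_A$ is generated by the coefficients of $\rho(x)$, for $x$ a generator of $A$. Its relations are the coefficients of the equations $\rho(r)=0$, for $r$ a defining relation of $A$. So $\cB_A$ is finitely presented, with $n^2$ generators $u_{ij}$ when $A$ is generated in degree one.

The bar differential and deconcatenation are $\cB_A$-comodule maps. Put $\bU_i=\bU_{W_i}$, $\bU=\bU_1$, and $\D=\bU_d$. Then $\D$ is grouplike, and applying $\rho$ to $\e\in W_i\otimes W_{d-i}$ gives
\begin{equation}\label{eq:frob}
\bU_i^T\,\bF_i\,\bU_{d-i}=\D\,\bF_i\qquad(0\le i\le d).
\end{equation}

Fix an algebra map $\cB_A\to\cL$. For a finite-dimensional comodule $X$, let $\gamma_X$ be the endomorphism $l\otimes x\mapsto l\rho(x)$ of $\cL\otimes X$. It is right multiplication by $\bU_X$ on row vectors. Call $X$ \emph{admissible} if $\gamma_X$ is bijective, that is, if $\bU_X$ is invertible over $\cL$.

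\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[(a)] Admissible comodules are closed under tensor products, extensions, direct summands, and kernels and cokernels of maps between them.
\item[(b)] If $X$ is a subcomodule of an admissible comodule, then $\gamma_X$ is injective.
\item[(c)] If $\D$ is invertible in $\cL$, then $\gamma_{W_i}$ is surjective for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\bU_{X\otimes Y}=(\bU_X\otimes\bI)(\bI\otimes\bU_Y)$, which handles tensor products. The rest of (a) and (b) holds because $\gamma$ is a natural endomorphism of an exact functor. In (c), every $\bU_i$ has a left inverse by \eqref{eq:frob}.
\end{proof}

\section{The quantum groups $\cO_A$ and $\cO_{A,A'}$ of arbitrary regular algebras}

Inverting an element or a matrix always means adjoining a two-sided inverse universally. No Ore condition is involved.

\subsection{Presentation of $\cO_A$}

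\begin{theorem}\label{thm:OA}
Let $\cL$ be obtained from $\cB_A$ by inverting $\bU$ and $\D$.
\begin{enumerate}
\item[(a)] $\cL$ is obtained from $\cB_A$ by inverting $\D$ and imposing the $n^2$ relations $\bU\bC=\bI$, where $\bC=\D^{-1}\bF_{d-1}^{-1}\bU_{d-1}^T\bF_{d-1}$.
\item[(b)] $\cL=\cO_A$.
\item[(c)] The antipode is bijective, and $\cL$ is also obtained by inverting $\bU^T$ and $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Once $\D$ is invertible, \eqref{eq:frob} gives $\bC\bU=\bI$.

\smallskip
(b) The matrices $\Delta(\bU)=(\bU\otimes1)(1\otimes\bU)$ and $\varepsilon(\bU)=\bI$ are invertible, and $\D$ is grouplike. Hence the bialgebra structure extends to $\cL$. A bialgebra map from $\cB_A$ to a Hopf algebra inverts $\bU$ and $\D$, so it factors uniquely through $\cL$. It remains to construct an antipode.

We first show by induction on $j$ that $A_j$ is admissible over $\cL$. For $i\ge2$, the comodule $(A_+^{\otimes i})_j$ is a sum of tensor products of lower components of $A$, so it is admissible. Hence so is the cokernel $Q$ of $(A_+^{\otimes3})_j\to(A_+^{\otimes2})_j$. For $j\geq1$ there is an exact sequence
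\[
0\to(W_2)_j\to Q\to A_j\to(W_1)_j\to0 .
\]
The first term is admissible by Lemma~\ref{lem:adm}(b,c), and the last is admissible because $\bU$ is invertible. So $A_j$ is admissible. Applying Lemma~\ref{lem:adm}(a) to the bar complex, every $W_i$ is admissible as well.

The multiplication $A_p\otimes A_q\to A_{p+q}$ intertwines $\bU_{A_p\otimes A_q}$ with $\bU_{A_{p+q}}$, so it intertwines their inverses. Since
\[
\bU_{A_p\otimes A_q}^{-1}=(\bI\otimes\bU_{A_q}^{-1})(\bU_{A_p}^{-1}\otimes\bI),
\]
the matrices $\bU_{A_j}^{-1}$ define an algebra map $A\to\cL^{\op}\otimes A$. This yields an algebra map $S\colon\cB_A\to\cL^{\op}$ with $S(\bU_{A_j})=\bU_{A_j}^{-1}$. The identities $\sum S(b_1)b_2=\varepsilon(b)=\sum b_1S(b_2)$ hold for generators $b$ of $\cB_A$, and hence for all $b$. In particular $S(\D)=\D^{-1}$ and $S(\bU)=\bC$.

The matrix $\bC^T=\D^{-1}\bF_{d-1}^T\bU_{d-1}\bF_{d-1}^{-T}$ is invertible over $\cL$, because $W_{d-1}$ is admissible. So $\bC$ is invertible over $\cL^{\op}$, and $S$ extends to $\cL$. By (a), $\cL$ is generated by $\cB_A$ and $\D^{-1}$, so $S$ is an antipode.

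\smallskip
(c) Reversing the bar complex shows that $\cB_{A^{\op}}=\cB_A^{\op}$, with the same $\bU$ and $\D$. By (b), $\cL':=(\cO_{A^{\op}})^{\op}$ is obtained from $\cB_A$ by inverting $\bU^T$ and $\D$. By \eqref{eq:frob} with $i=1$, the matrix $\bU^T$ is invertible over $\cL$. The same fact for $A^{\op}$ says that $\bU$ is invertible over $\cL'$. Therefore $\cL=\cL'$. Thus $\cL^{\op}$ is a Hopf algebra, which means that $S$ is bijective.
\end{proof}

\subsection{Presentation of $\cO_{A,A'}$}

Let $A$ and $A'$ be generated in degree one by dual bases $(x_i)$ and $(y_i)$. As in \cite{CWW}, a \emph{balanced coaction} is a left coaction $x_i\mapsto\sum_ju_{ij}\otimes x_j$ on $A$ together with a right coaction $y_j\mapsto\sum_iy_i\otimes u_{ij}$ on $A'$, given by the same matrix $\bU$. The universal such bialgebra $\cB_{A,A'}$ is $\kk\langle u_{ij}\rangle$ modulo the relations imposed by both coactions. The universal such Hopf algebra is $\cO_{A,A'}$. Let $\D'$ be the grouplike element that gives the coaction on the top Tor group of $A'$.

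\begin{theorem}\label{thm:pair}
The Hopf algebra $\cO_{A,A'}$ is obtained from $\cB_{A,A'}$ by inverting $\D$ and $\D'$. Its antipode is bijective.
\end{theorem}

\begin{proof}
Let $\cL$ be the resulting bialgebra. A right coaction with matrix $\bU$ is a left coaction of the co-opposite bialgebra with matrix $\bU^T$. So by Theorem~\ref{thm:OA}(c), the universal right coacting Hopf algebra $\cO_{A'}$ is obtained from its bialgebra by inverting $\bU$ and $\D'$, and it has bijective antipode.

Over $\cL$, equation \eqref{eq:frob} for $A$ gives a left inverse of $\bU$, and \eqref{eq:frob} for $A'$ with $i=1$ gives a right inverse. Hence $\cL$ is the pushout of the algebras $\cO_A$ and $\cO_{A'}$ over $\kk\langle u_{ij}\rangle$. Both antipodes send $\bU$ to $\bU^{-1}$, and both of their inverses send $\bU^T$ to $(\bU^T)^{-1}$. They therefore glue to a bijective antipode of $\cL$. The universal property holds because grouplike elements of a Hopf algebra are invertible.
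\end{proof}

\section{Homological properties of $\cO_A$ for a Koszul algebra $A$}\label{sec:koszul}

\begin{notation}
In this section $A=TV/(R)$ is Koszul, $\cB=\cB_A$, and $\cO=\cO_A$.
\begin{itemize}
\item $(x_k)$ and $(\xi_k)$ are dual bases of $V$ and $V^*$. Tensor signs between spaces are often omitted, and $V^a$ is paired with $V^{*a}$ without reversing the factors.
\item $E=A^!=TV^*/(R^\perp)$. It is Frobenius, with socle in degree $d$.
\item $W_a=\bigcap_{i+j+2=a}V^iRV^j=E_a^*$, so that $W_{a+b}\subseteq W_aW_b$.
\item $\cB=T(V\otimes V^*)/(R\otimes R^\perp)$, with generators $u(x_i,\xi_j)=u_{ij}$. Taking products extends $u$ to pairings $W_a\otimes E_a\to\cB$. Their values on dual bases are the entries of $\bU_a$.
\item $E$-modules are graded left modules, with maps of degree zero. Modules over $\cB$ are ungraded left modules.
\end{itemize}
\end{notation}

We use two standard facts about Koszul algebras \cite[Chapters 1--3]{PP}. First, $V^\ell$ has a basis $\Omega_\ell$ such that each subspace $X_i=V^{i-1}RV^{\ell-i-1}$, for $1\le i<\ell$, is spanned by a subset of $\Omega_\ell$. Second, the Manin product $\cB$ is Koszul, with dual $\bigoplus_iA_i\otimes E_i$.

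\subsection{Colinear modules}

For an $E$-module $P$, let $K(P)$ be the complex of free right $A$-modules with
\[
K^c(P)=A\otimes P_c,\qquad \alpha\otimes\nu\longmapsto\textstyle\sum_kx_k\alpha\otimes\xi_k\nu .
\]
By the Koszul resolution of $\kk$ over $E$, the part of $H^cK(P)$ of $A$-degree $i$ is $\Ext^i_E(\kk,P)$, with $\kk$ placed in degree $c-i$. For $i=0$ this is the degree $c$ part of the socle of $P$.

\begin{definition}[colinear module, $\tau_j$]
The module $P$ is \emph{$s$-colinear} if $P_{>s}=0$ and $H^cK(P)=0$ for all $c<s$. We write $\tau_jP$ for $P/P_{>j}$, shifted so that $P_j$ lies in degree $d$.
\end{definition}

\begin{lemma}\label{lem:col}
\begin{enumerate}
\item[(a)] The $s$-colinear modules are closed under direct sums and extensions, and $E$ is $d$-colinear. If $P$ is $s$-colinear and $j\le s$, then $\tau_jP$ is $d$-colinear.
\item[(b)] If $P$ is $d$-colinear, then its injective hull $I$ is free and generated in degree $0$, and $I/P$ is $(d-1)$-colinear.
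\item[(c)] If $P$ is $s$-colinear and $P_{\le s-d}=0$, then the $A$-module $H^sK(P)$ has zero socle.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functor $K$ is exact, and $E$ is injective with socle in degree $d$. Passing to $P/P_{>j}$ does not change $H^cK$ for $c<j$.

(b) The socle of $P$ is $P_d$. So $I\cong E\otimes P_d$ and $I_d=P_d$. Now use the long exact cohomology sequence.

(c) The complex $K(P)$ is a free resolution of $Y=H^sK(P)$ of length less than $d$. An embedding $\kk\to Y$ would give a surjection $0=\Ext^d_A(Y,A)\to\Ext^d_A(\kk,A)\ne0$, because $A$ has global dimension $d$.
\end{proof}

\subsection{An adjunction between $E$-modules and $\cB$-modules}

\begin{definition}[$\Psi$, $\Phi$]
For a $\cB$-module $M$, let $\Psi M$ be the $E$-module with $(\Psi M)_c=\Hom_\kk(W_c,M)$ and
\[
(\xi f)(r)=\textstyle\sum u(r',\xi)f(r'')\qquad\big(\xi\in V^*,\ \ r=\sum r'\otimes r''\in W_{c+1}\subseteq VW_c\big).
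\]
For an $E$-module $P$ with $P_{<0}=0$, let $\Phi P$ be the quotient of $\bigoplus_c\cB\otimes W_c\otimes P_c$ by the relations
\[
\beta\otimes r\otimes\xi\nu=\textstyle\sum \beta\,u(r',\xi)\otimes r''\otimes\nu\qquad(\beta\in\cB,\ \xi\in V^*,\ \nu\in P_c,\ r\in W_{c+1}).
\]
We grade $\Phi P$ by placing $\cB_q\otimes W_c\otimes P_c$ in degree $q+c$.
\end{definition}

The functor $\Psi$ is exact and commutes with unions. By construction, $\Hom_\cB(\Phi P,M)=\Hom_E(P,\Psi M)$, with unit $\eta\colon P\to\Psi\Phi P$ given by $\eta(\nu)(r)=1\otimes r\otimes\nu$. It follows that $\Phi$ sends the free module on a generator of degree $c\ge0$ to $\cB\otimes W_c$. In particular $\Phi E=\cB$.

The multiplication $E_a\otimes(\Psi M)_0\to(\Psi M)_a$ is the action of $\bU_a$ on column vectors over $M$. These matrices are invertible over $\cO$, and they include $\bU$ and $\D$. So Theorem~\ref{thm:OA} gives:
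\begin{equation}\label{eq:crit}
M\text{ is an $\cO$-module}\iff\Psi M\text{ is free and generated in degree }0 .
\end{equation}

The \emph{type} of $w\in\Omega_\ell$ is the composition $(a_1,\dots,a_p)$ of $\ell$ whose proper partial sums are the indices $i$ with $w\notin X_i$. The element of $\Omega_0$ has type $(0)$. All parts are at most $d$, and the elements of type $(j)$ form a basis of $W_j$. We may assume that $\e\in\Omega_d$.

\begin{proposition}\label{prop:key}
On $E$-modules $P$ with $P_{<0}=0$, the functor $\Phi$ is exact. Moreover $\Psi\Phi P=\bigoplus_{\ell\ge0}\bigoplus_{w\in\Omega_\ell}Z_w$ as an $E$-module, where for $w$ of type $(a_1,\dots,a_p)$,
\[
Z_w\cong\begin{cases}\tau_{a_1}P&\text{if }p=1,\\
\tau_{a_1}E\otimes E_{a_2}\otimes\dots\otimes E_{a_{p-1}}\otimes P_{a_p}&\text{if }p\ge2.\end{cases}
\]
In the second case $E$ acts on the first factor only. If $P_{>d}=0$, then $\eta$ maps $P$ isomorphically onto $Z_\e$.
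\end{proposition}

\begin{proof}
By Proposition~\ref{prop:frob}, the map $f\mapsto(\id\otimes f)(\e)$ identifies $(\Psi M)_{d-b}$ with $W_b\otimes M$. Under this identification, $\xi\in V^*$ acts by
\[
r\otimes z\mapsto\textstyle\sum r'\otimes u(r'',\xi)z\qquad\big(z\in M,\ \ r=\sum r'\otimes r''\in W_b\subseteq W_{b-1}V\big).
\]

Fix $b\le\ell$. The space $W_b\otimes(\Phi P)_{\ell-b}$ is the quotient of
\[
\textstyle\bigoplus_{b+q+c=\ell}(W_bV^qW_c)\otimes V^{*q}\otimes P_c
\]
by the span of the following elements.
\begin{enumerate}
\item[(i)] $w\otimes\omega\otimes\nu$, with $w\in W_bV^qW_c\cap X_{b+i}$ and $\omega\in V^{*(i-1)}R^\perp V^{*(q-i-1)}$, for $1\le i<q$.
\item[(ii)] $w\otimes\omega\xi\otimes\nu-w\otimes\omega\otimes\xi\nu$, with $w\in W_bV^{q-1}W_{c+1}$, $\omega\in V^{*(q-1)}$, and $\xi\in V^*$.
\end{enumerate}
Each subspace of $V^\ell$ that occurs here is an intersection of some of the $X_i$, so it is spanned by a subset of $\Omega_\ell$. The quotient is therefore a direct sum indexed by $w\in\Omega_\ell$.

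Let $w$ have type $(a_1,\dots,a_p)$. Its summand is zero unless $b\le a_1$, and in that case it involves exactly the indices $c\le\min(a_p,\ell-b)$. The relations (ii) reduce it to the term with the largest $c$. The relations (i) then impose $R^\perp$ inside each of the remaining blocks. So the summand is
\[
P_{a_1-b}\quad(p=1),\qquad E_{a_1-b}\otimes E_{a_2}\otimes\dots\otimes E_{a_{p-1}}\otimes P_{a_p}\quad(p\ge2).
\]

For $b=0$, this describes $\Phi P$ as a direct sum of exact functors of $P$. For $b\geq1$, an element $\xi\in V^*$ acts by $w\otimes\omega\otimes\nu\mapsto w\otimes\xi\omega\otimes\nu$, lowering $b$ by one and fixing $w$. This is left multiplication on the first factor displayed above, which gives the formula for $Z_w$. Finally, $\eta(\nu)$ corresponds to $\e\otimes\nu\in W_{d-c}W_c\otimes P_c$.
\end{proof}

\subsection{The $\cB$-module structure of $\cO$}

\begin{proposition}\label{prop:filt}
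The map $\cB\to\cO$ is injective, and $\cO$ is the union of a chain of $\cB$-modules $\cB=M_0\subseteq M_1\subseteq\cdots$ with the following property. Each $M_{t+1}/M_t$ is isomorphic to $\Phi P$ for a $(d-1)$-colinear module $P$ with $P_{<0}=0$. Moreover, $\Ext^i_\cB(\cO,L)=0$ for all $i>0$ and all $\cO$-modules $L$.
\end{proposition}

\begin{proof}
We construct modules $M_t$ such that $\Psi M_t$ is $d$-colinear. For $M_0=\Phi E$ this holds by Proposition~\ref{prop:key} and Lemma~\ref{lem:col}(a).

Given $M_t$, let $I_t$ be the injective hull of $\Psi M_t$, and put $P=I_t/\Psi M_t$. By Lemma~\ref{lem:col}(b), $P$ is $(d-1)$-colinear and $P_{<0}=0$. Apply $\Phi$ to $0\to\Psi M_t\to I_t\to P\to0$ and push out along the counit $\Phi\Psi M_t\to M_t$. Since $\Phi$ is exact, we get an exact sequence $0\to M_t\to M_{t+1}\to\Phi P\to0$. By adjunction there is a commutative diagram with exact rows
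\[
\begin{array}{ccccccccc}
0&\to&\Psi M_t&\to&I_t&\to&P&\to&0\\
&&\|&&\downarrow&&\downarrow{\scriptstyle\eta}\\
0&\to&\Psi M_t&\to&\Psi M_{t+1}&\to&\Psi\Phi P&\to&0.
\end{array}
\]
So $I_t$ embeds in $\Psi M_{t+1}$, with cokernel $\bigoplus_{w\ne\e}Z_w$. This cokernel is a direct sum of modules $\tau_jP$ with $j\le d-1$ and modules $\tau_jE$ with $j\leq d$. It is therefore $d$-colinear, and so is $\Psi M_{t+1}$.

Put $M=\bigcup M_t$. Then $\Psi M=\bigcup I_t$ is free and generated in degree $0$, so $M$ is an $\cO$-module by \eqref{eq:crit}.

Let $L$ be any $\cO$-module, and let $P$ be as above. As $\Phi$ is exact and takes free modules to free modules, we have $\Ext^i_\cB(\Phi P,L)=\Ext^i_E(P,\Psi L)$. By \eqref{eq:crit}, $\Psi L$ is injective with socle in degree $d$. Since $P_d=0$, these groups vanish for all $i\ge0$. By induction on $t$ and the Milnor sequence for a union, $\Ext^i_\cB(M/\cB,L)=0$ for all $i\ge0$.

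Thus $\Ext^i_\cB(M,L)=0$ for $i>0$, and evaluation at $1$ is a bijection $\Hom_\cB(M,L)\to L$. By Theorem~\ref{thm:OA}, $\cB\to\cO$ is a ring epimorphism, so $\cB$-linear maps between $\cO$-modules are $\cO$-linear. Hence $M$ is the free $\cO$-module on the element $1$.
\end{proof}

\subsection{Global dimension and cohomology of $\cO$}

The Koszul bimodule resolution of $\cB$ has terms $\cB\otimes(A_i\otimes E_i)^*\otimes\cB$, for $0\le i\le d$. Tensor it on the right with the module $\kk$ given by the counit. We find that $\Ext^*_\cB(\kk,M)$ is computed by the complex $C^i(M)=A_i\otimes(\Psi M)_i$, with differential $\partial'+\partial''$, where
\begin{equation}\label{eq:diff}
\partial'(\alpha\otimes f)=\textstyle\sum_kx_k\alpha\otimes\xi_kf,\qquad
\partial''(\alpha\otimes f)=(-1)^{i+1}\sum_k\alpha x_k\otimes f\xi_k .
\end{equation}
Here $(f\xi)(r)=f((\id\otimes\xi)r)$.

\begin{theorem}\label{thm:smooth}
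For all $\cO$-modules $L$ and $L'$, we have $\Ext^*_\cO(L',L)=\Ext^*_\cB(L',L)$. The modules $\cO\otimes(A_i\otimes E_i)^*\otimes\cO$, for $0\le i\le d$, form a bimodule resolution of $\cO$. Moreover, $\Ext^i_\cO(\kk,\kk)\cong\HH^i(A,A)_0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:filt}, free $\cO$-modules are acyclic for $\Hom_\cB(-,L)$. This gives the first claim.

Next, $\Tor_i^\cB(\cO,\cO)^*\cong\Ext^i_\cB(\cO,\cO^*)=0$ for $i>0$, and $\cO\otimes_\cB\cO=\cO$. So applying $\cO\otimes_\cB-\otimes_\cB\cO$ to the Koszul bimodule resolution of $\cB$ gives a resolution of $\cO$.

Finally, $\Psi\kk=E$, so $C^i(\kk)=A_i\otimes E_i=\Hom_\kk(W_i,A_i)$. With the differential \eqref{eq:diff}, this is the degree zero part of the complex that computes $\HH^*(A,A)$ from the Koszul bimodule resolution of $A$.
\end{proof}

In particular, $\cO$ is homologically smooth of global dimension at most $d$. The next result shows that equality holds, and completes the proof of Theorem~\ref{thm:2}.

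\begin{theorem}\label{thm:dual}
We have $\Ext^i_\cO(\kk,\cO)\ne0$ if and only if $i=d$. If $d\ge2$, then $\Ext^d_\cO(\kk,\cO)$ is infinite-dimensional.
\end{theorem}

\begin{proof}
For $P$ as in Proposition~\ref{prop:key}, write $C(\Phi P)=\bigoplus_\ell C_\ell$, where $C^i_\ell=\bigoplus_{w\in\Omega_\ell}A_i\otimes(Z_w)_i$. The map $\partial'$ preserves $\ell$ and agrees with the differential of $K(Z_w)$, while $\partial''$ lowers $\ell$ by one. The increasing filtration by $\ell$ is exhaustive and bounded below, so its spectral sequence converges to $\Ext^*_\cB(\kk,\Phi P)$. In cohomological degree $i$, the first page is $\bigoplus_wH^iK(Z_w)_i$, where the subscript is the $A$-degree.

\smallskip
\emph{The case $P=E$.} Every $Z_w$ is $d$-colinear, so the first page is concentrated in degree $d$. Hence $\Ext^i_\cB(\kk,\cB)=0$ for $i\ne d$, and $\Ext^d_\cB(\kk,\cB)$ has a filtration with quotients $H^dK(Z_w)_d$. The element of $\Omega_0$ contributes $A_d\ne0$.

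Suppose that $d\ge2$. The module $H^dK(\tau_1E)$ is nonzero in $A$-degree $0$, and it has zero socle by Lemma~\ref{lem:col}(c). So it is nonzero in every $A$-degree. For each $\ell\ge2$, there are $\dim A_\ell>0$ elements of $\Omega_\ell$ of type $(1,\dots,1)$, and each has a nonzero contribution. Thus $\Ext^d_\cB(\kk,\cB)$ is infinite-dimensional.

\smallskip
\emph{The case where $P$ is $(d-1)$-colinear.} Put $Y=H^{d-1}K(P)$. The only term of the first page below degree $d$ is $Y_{d-1}$, which comes from $Z_\e=P$. The elements $w$ of type $(d-1)$ contribute $Y_d\otimes W_{d-1}$ in degree $d$.

The vectors $\e_k=(\id\otimes\xi_k)\e$ form a basis of $W_{d-1}$, and $(\eta(\nu)\xi_k)(\e)=1\otimes\e_k\otimes\nu$ for $\nu\in P_{d-1}$. So the first differential sends $y\in Y_{d-1}$ to $\pm\sum_kyx_k\otimes\e_k$. This map is injective by Lemma~\ref{lem:col}(c). Hence $\Ext^i_\cB(\kk,\Phi P)=0$ for $i<d$.

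\smallskip
The functor $C$ is exact and commutes with unions. By Proposition~\ref{prop:filt}, it follows that $\Ext^i_\cB(\kk,\cO/\cB)=0$ for $i<d$. Therefore $\Ext^i_\cB(\kk,\cO)=0$ for $i<d$, and $\Ext^d_\cB(\kk,\cB)$ embeds in $\Ext^d_\cB(\kk,\cO)$. Now apply Theorem~\ref{thm:smooth}.
\end{proof}

\section{Group algebras arising as $\cH(\e)$ and $\cH(\e,\f)$}

In Sections \ref{sec:pot}--\ref{sec:pairs}, the field $\kk$ is infinite, $G$ is a finitely presented group, and $m=N+1\ge3$.

\subsection{Superpotentials associated to a group}\label{sec:pot}

\begin{lemma}\label{lem:pres}
The group $G$ has a finite presentation in which each relator has length three and involves three distinct generators, no two relators involve the same three generators, and every generator occurs in a relator.
\end{lemma}

\begin{proof}
Start from a presentation whose relators have length at most three. Adjoin generators $a,b,c,c'$ and relators $abc$, $abc'$, $acc'^{-1}$, $bcc'^{-1}$. These force $a=b=c=c'=1$. Pad the old relators to length three with the letter $b$. In them, replace each occurrence of a generator $s$ by a new generator $s'$, and add the relator $ss'^{-1}a$. Also add one such $s'$, with its relator, for each unused generator $s$.
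\end{proof}

\begin{notation}\label{not:words}
Fix such a presentation, with generators $s_1,\dots,s_r$. Let $\cR$ be the closure of its set of relators under rotation and inversion.
\begin{itemize}
\item If $m=3$, then $X=\{s_i^{\pm1}\}$, and $\bar x=x^{-1}$ for $x\in X$.
\item If $m\ge4$, then $X=\{x_i:|i|\le2r\}$, with $\bar x_i=x_{-i}$ and $x_{\pm2i}=s_i^{\pm1}$ for $i\ge1$. The remaining letters are \emph{spacers}, and represent $1\in G$. The words $x_ix_{i+1}$ are \emph{forbidden}. All other words of length two in $X\cup\{t\}$ are \emph{allowed}.
\item $V$ has basis $X\cup\{t\}$, where $t$ is one further letter, representing $1\in G$.
\item $\e\in V^{\otimes m}$ is a cyclically invariant tensor whose support consists exactly of the rotations of the following words:
\begin{enumerate}
\item[(W1)] $t^{m-2}x\bar x$, for $x\in X$;
\item[(W2)] $t^{m-3}abc$, for $abc\in\cR$, and $t^{m-3}yy\bar y$, for $y$ a spacer;
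\item[(W3)] if $m\ge4$, the words $xy\,t^{m-4}\bar y\bar x$, for $x,y\in X$ with $xy$ allowed.
\end{enumerate}
\end{itemize}
\end{notation}

Write $\e=\sum_vv\,r_v=\sum_vr_v\,v$, where $v$ runs over the letters. The superpotential algebra is $A(\e,N)=TV/(r_v)$. For related regularity criteria, see \cite{BS,HVZ}.

\begin{lemma}\label{lem:reg}
Let $\e\in V^{\otimes m}$ be any cyclically invariant tensor in whose support the words containing $t^{m-2}$ cyclically are exactly the rotations of \textup{(W1)}. Then $A=A(\e,N)$ is $N$-Koszul AS-regular of dimension $3$, with $W_3=\kk\e$.
\end{lemma}

\begin{proof}
Order words of equal length lexicographically, with $t$ the largest letter, followed by a letter $x\ne\bar x$. The leading word of $r_y$ is $t^{m-2}\bar y$ for $y\in X$, and that of $r_t$ is $t^{m-3}x\bar x$. The only overlap of leading words is $t^{m-2}x\bar x$. The identity $\sum vr_v=\sum r_vv$ resolves it, because $tr_t$ and $r_{\bar x}\bar x$ are the only terms that contain this word, which is the largest word of $\e$. So the $r_v$ form a Gr\"obner basis.

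No leading word begins with $\bar x$, so there are no longer chains. Anick's resolution \cite{Anick} of $\kk$ therefore has ranks $1,n,n,1$, with generators in degrees $0,1,m-1,m$. Hence it is minimal, $A$ is $N$-Koszul of global dimension $3$, and $W_3=\kk\e$.

Write $\e=\sum v\,M_{vv'}\,v'$. On either side, the minimal resolution of $\kk$ is given by the row $(v)$, the matrix $M$, and the column $(v')$. So the left and right resolutions are dual to each other, and $A$ is AS-regular.
\end{proof}

\begin{lemma}\label{lem:group}
Let $\e$ be as in Notation~\ref{not:words}. Let $\Gamma$ be the group with generators $g_v$ and $\D$, and with a relation $g_{v_1}\cdots g_{v_m}=\D$ for each word $v_1\cdots v_m$ of $\e$. Then $\Gamma\cong G\times\bZ$. If $\bU$ is diagonal over $\cO_A$, then $\cO_A\cong\kk\Gamma$.
\end{lemma}

\begin{proof}
The set of words is closed under rotation, so $\D$ is central. Put $z=g_t$ and $\zeta=z^{2-m}\D$. By (W1), $g_xg_{\bar x}=\zeta=g_{\bar x}g_x$ for all $x\in X$, so $\zeta$ is central.

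By (W2), $g_y=z$ for each spacer $y$, and $g_ag_bg_c=z\zeta=g_bg_cg_a$ for $abc\in\cR$. Thus $g_a$ commutes with $z\zeta$, and so $z$ is central. Multiplying the relations for $abc$ and for its inverse gives $\zeta^3=(z\zeta)^2$, that is, $\zeta=z^2$.

The elements $g_xz^{-1}$ now satisfy the relations of $G$. Together with $z$, they define a surjection $G\times\bZ\to\Gamma$. Every word of $\e$ represents $1$ in $G$, so $g_v\mapsto(v,1)$ defines its inverse.

If $\bU$ is diagonal, then its diagonal entries are grouplike. The equation $\rho(\e)=\D\otimes\e$ says that they satisfy the relations of $\Gamma$. By Theorem~\ref{thm:OA}, we get a surjection $\kk\Gamma\to\cO_A$. The evident $\Gamma$-grading of $A$ gives its inverse.
\end{proof}

Finite-dimensional comodules over a Hopf algebra with bijective antipode have duals on both sides. We use two consequences of this. If $Z\subseteq Y\otimes Y'$ is a subcomodule, then so are its \emph{supports}, the smallest subspaces of $Y$ and $Y'$ whose tensor product contains $Z$. Likewise, the left and right annihilators of a comodule map $Y\otimes Y'\to Z$ are subcomodules.

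\subsection{On $N$-Koszul algebras with $N\ge3$}

\begin{proposition}\label{prop:N}
If $m\ge4$ and the coefficients of $\e$ are generic, then $\cO_{A(\e,N)}\cong\kk[G\times\bZ]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:group}, it suffices to show that each letter spans a subcomodule of $V$.

\smallskip
\emph{Step 1.} Let $S\subseteq V^{\otimes2}$ be the support of $\e\in V^{\otimes2}\otimes V^{\otimes(m-2)}$ in the first factor. It is a subcomodule. We claim that it is the span $S_0$ of the allowed words.

No word of $\e$ contains a forbidden word, so $S\subseteq S_0$. Equality is an open condition on the coefficients. It is therefore enough to verify it for one choice of coefficients, where zeros are permitted.

Give (W1) the coefficient $1$, and (W2) the coefficient $0$. In (W3), use a scalar $\lambda\ne0$ if $y\ne\bar x$, use $1$ if $y=\bar x\ne x_0$, and use $0$ if $x=y=x_0$. Write $\e=\sum\langle w\rangle\otimes w$, where $w$ runs over words of length $m-2$ and $\langle w\rangle\in S$. For $x,y\in X$, with $xy$ allowed and $y\ne\bar x$, we have
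\[
\langle t^{m-3}\bar x\rangle=xt,\qquad\langle\bar xt^{m-3}\rangle=tx,\qquad\langle t^{m-4}\bar y\bar x\rangle=\lambda\,xy .
\]
It remains to obtain $t^2$ and the words $x\bar x$. We have
\[
\langle t^{m-2}\rangle=\textstyle\sum_xx\bar x,\qquad\langle t^{m-4}x_0x_0\rangle\equiv t^2,\qquad\langle t^{m-4}x\bar x\rangle\equiv t^2+x\bar x\quad(x\ne x_0).
\]
The congruences are up to $\lambda$ times fixed combinations of the words $y\bar y$, which occur only for $m=4$. At $\lambda=0$ these vectors form a basis of the span of $t^2$ and the $x\bar x$. So they do for all but finitely many $\lambda$, and the claim follows.

\smallskip
\emph{Step 2.} The algebra $Z=TV/(S)$ is a comodule algebra, with basis $1$, $t$, and the words $x_ix_{i+1}\cdots x_j$. For $p\ge1$, the following subspaces of $V$ are subcomodules:
\[
\{v:vZ_p=0\}=\operatorname{span}(t,\,x_i:i>2r-p),\qquad\{v:Z_pv=0\}=\operatorname{span}(t,\,x_i:i<p-2r).
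\]
Taking intersections, we see that $\kk t$ and each $\kk t+\kk x_i$ are subcomodules. Consequently, for $x\in X$, the coordinate functional $x^*$ is a comodule map from $V$ to a one-dimensional comodule.

\smallskip
\emph{Step 3.} Given $y\in X$, choose $x\in X$ such that $xy$ is allowed and $y\ne\bar x$. No rotation of a word (W1) or (W2) begins with $\bar xxy$. Among the rotations of (W3), only $\bar xxy\,t^{m-4}\bar y$ does. Apply $\bar x^*$, $x^*$, $y^*$ to the first three factors of $\e$. We find that $t^{m-4}\bar y$ spans a subcomodule. Its support in the last factor is $\kk\bar y$, so this is a subcomodule as well.
\end{proof}

\subsection{On pairs of Koszul algebras}\label{sec:pairs}

Let $m=3$, and give all words of $\e$ the coefficient $1$. In the dual letters, put
\[
\f=\textstyle\sum_{x\in X}\mu_x\,(tx\bar x+x\bar xt+\bar xtx),\qquad\mu_x\in\kk^\times.
\]
By Lemma~\ref{lem:reg}, $A=A(\e,2)$ and $A'=A(\f,2)$ are Koszul AS-regular of dimension $3$.

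\begin{proposition}\label{prop:2}
If $\operatorname{char}\kk\ne3$ and the $\mu_x$ are generic, then $\cO_{A,A'}\cong\kk[G\times\bZ]$.
\end{proposition}

\begin{proof}
The following relations hold in $\cO_{A,A'}$:
\[
\textstyle\sum_{a,b,c}\e_{abc}u_{ai}u_{bj}u_{ck}=\e_{ijk}\D,\qquad\sum_{i,j,k}\f_{ijk}u_{ai}u_{bj}u_{ck}=\f_{abc}\D' .
\]
Define $\bQ_{vv'}=\sum_{a,b}\f_{vab}\e_{abv'}$. The words of $\cR$ are cyclically reduced, so $\bQ$ is diagonal, with $\bQ_{xx}=\mu_x+\mu_{\bar x}$ and $\bQ_{tt}=\sum_x\mu_x$. Its trace is $3\sum_x\mu_x\ne0$.

We contract the two relations, as in \cite[Section 6.5]{CWW}. Evaluating $\sum\e_{abc}\f_{ijk}u_{ai}u_{bj}u_{ck}$ in two ways gives $\D=\D'$. Next, multiply $u_{ai}u_{bj}u_{ck}u_{hl}$ by $\f_{ijk}\e_{bch}$, or by $\e_{abc}\f_{jkl}$, and sum over repeated indices. Evaluating each sum in two ways gives
\[
\D\,\bQ\bU=\bU\bQ\,\D,\qquad\D\,\bU\bQ=\bQ\bU\,\D .
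\]
Hence $\bU$ commutes with $\bQ^2$. For generic $\mu_x$, it follows that $\kk t$ and the spaces $V_x=\kk x+\kk\bar x$ are subcomodules.

Let $abc\in\cR$. By Lemma~\ref{lem:pres}, the component of $\e$ in $V_a\otimes V_b\otimes V_c$ is the single word $abc$. So $\kk\,abc$ is a subcomodule, and hence so is $\kk a$. Every letter of $X$ begins a word of $\cR$, so $\bU$ is diagonal.

Every word of $\f$ is a word of $\e$, so $\kk\Gamma$ has a balanced coaction on $A$ and $A'$. The last paragraph of the proof of Lemma~\ref{lem:group} now applies, with Theorem~\ref{thm:pair} in place of Theorem~\ref{thm:OA}.
\end{proof}

Since $\cO_A=\cH(\e)$ and $\cO_{A,A'}=\cH(\e,\f)$ by \cite[Theorem 1.2]{CWW}, this proves Theorem~\ref{thm:3}.

\subsection{On a Noetherian algebra}

\begin{example}\label{ex:noeth}
Over any field, let $A$ have generators $x,y,v,w$ of degrees $3,9,8,10$. Let $v$ and $w$ commute with $x$ and $y$, and impose
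\[
xy+yx=0,\qquad wv-vw=y^2 .
\]
This is an iterated Ore extension, so it is Noetherian and AS-regular of dimension $4$. For degree reasons, a coaction has the form
\[
\rho(x)=a\otimes x,\quad\rho(y)=b\otimes y+c\otimes x^3,\quad\rho(v)=g\otimes v,\quad\rho(w)=h\otimes w .
\]
The relations of $\cB_A$ say that $a,b,g,h$ commute with each other, that $c$ commutes with $b,g,h$, and that
\[
gh=b^2,\qquad ac=-ca,\qquad c^2=0 .
\]
Here $\bU=\operatorname{diag}(a,b,g,h)$. The element $\D$ is a product of these entries, since $W_d$ is a subquotient of the bar complex. By Theorem~\ref{thm:OA}, $\cO_A$ is a skew group algebra $(\kk[c]/(c^2))\rtimes\bZ^3$. It is free over $\kk[c]/(c^2)$, so its trivial module has infinite projective dimension.
\end{example}

\end{document}
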